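# Up-To Context for Behavioural Metrics via Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reasoning up to context shortens coinductive proofs of bounds on behavioural distances. Bonchi, König and Petrişan showed that this technique is compatible on every bialgebra, for the canonical Wasserstein liftings over a constructively completely distributive quantale and under preservation conditions on the two functors. We give a direct proof of their theorem, which applies the distributive law to one family of couplings and verifies one equation and one inequality. The proof does not need their assumption that the behaviour functor preserves intersections. We also show that complete distributivity is necessary.

**Keywords:** behavioural metrics, up-to techniques, bialgebras, couplings

## 1 Introduction

A behavioural metric measures how far apart two states of a system are. It is typically the greatest fixpoint $\nu b$ of a monotone map $b$ on a lattice of distance functions, with the order of the reals reversed. One obtains bounds on it by exhibiting some $d$ with $d\le b(d)$. An *up-to technique* is a monotone map $f$ used to weaken this obligation to $d\le b(f(d))$. The weaker obligation still yields $d\le\nu b$ when $f$ is *$b$-compatible*, that is, when $f\circ b\le b\circ f$ [9].

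Bonchi, König and Petrişan [3, 4] studied such techniques for coalgebras and relations valued in a quantale $\mathcal V$. Their main theorem, the last one in [3, Section 6], concerns a bialgebra for a distributive law $\zeta\colon TF\Rightarrow FT$. The map $b$ and the contextual closure $f$ are induced by the canonical liftings of $F$ and $T$. The theorem states that $f$ is $b$-compatible provided that $\mathcal V$ is constructively completely distributive, $T$ preserves weak pullbacks and $F$ preserves intersections.

Their proof lifts $\zeta$ to predicates, establishes an exchange law for direct images, transfers the lifted law to relations, and then invokes a fibrational compatibility theorem from [5].

In this paper we prove the theorem directly from the definitions (Theorem 6). The key observation is that $b(d)$ is a join over couplings of a join over thresholds, and that *one choice can witness both joins*. The resulting witnesses satisfy two equations between functions, and a natural transformation transports such equations for free. This replaces all four stages above. The hypothesis on intersections disappears, and $T$ only has to preserve inverse images.

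Section 2 shows the argument on an example. Sections 3 and 4 recall the definitions, and Section 5 contains the complete proof. Section 6 derives the application to automata, and Section 7 discusses related work. The appendices contain a comparison with [3] and two results on the hypotheses. The main proof does not depend on them.

## 2 Motivating example: synchronous products

Consider a transition system $\xi\colon X\to\mathcal PX$ with a binary operation $\|$ that runs two states in lockstep:
$$\xi(x\|x')=\{a\|a'\mid a\in\xi(x),\ a'\in\xi(x')\}.$$
A coupling for $(x_1,x_2)$ is a relation whose two projections are $\xi(x_1)$ and $\xi(x_2)$. Given $d\colon X\times X\to[0,\infty]$, the $d$-cost of a coupling is the supremum of $d$ on it. Let $b(d)(x_1,x_2)$ be the infimum of these costs. Let $f(d)(z_1,z_2)$ be the infimum of $\max\{d(x_1,x_2),d(x_1',x_2')\}$ over all decompositions $z_i=x_i\|x_i'$.

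In the usual order of the reals, compatibility asks the following. If $b(d)$ is at most $r<\infty$ on $(x_1,x_2)$ and on $(x_1',x_2')$, then $b(f(d))$ is at most $r$ on $(x_1\|x_1',\,x_2\|x_2')$.

To see this, take $u>r$ and choose couplings $R,R'$ of $d$-cost at most $u$ for the two pairs. Then
$$\{(a_1\|a_1',\ a_2\|a_2')\mid (a_1,a_2)\in R,\ (a_1',a_2')\in R'\}$$
is a coupling for the composed pair, and its $f(d)$-cost is at most $u$. The general proof is the same, with the distributive law combining the couplings.

## 3 Preliminaries

All functors are endofunctors on $\mathsf{Set}$ and, as in [3], we use the axiom of choice. We write $\pi_1,\pi_2$ for the projections of $X^2=X\times X$.

For a functor $G$ and a subset $C\subseteq Z$, let $G[C]\subseteq GZ$ be the image of the map $GC\to GZ$ induced by the inclusion. This set grows with $C$. We say that $G$ *preserves inverse images* if, for all $g\colon Y\to Z$, $C\subseteq Z$ and $t\in GY$,
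$$Gg(t)\in G[C]\quad\text{implies}\quad t\in G[g^{-1}C].$$
Since $g^{-1}C$ is a pullback, every functor that preserves weak pullbacks has this property.

Given a natural transformation $\zeta\colon TF\Rightarrow FT$ and a map $g\colon A\to FB$, put
$$g^\sharp=\zeta_B\circ Tg\colon TA\to FTB.$$
For $h\colon A'\to A$ and $k\colon B\to B'$, naturality gives
$$(Fk\circ g\circ h)^\sharp=FTk\circ g^\sharp\circ Th.\tag{1}$$

**Definition 1.** A *bialgebra* for $\zeta$ is a set $X$ with maps $\alpha\colon TX\to X$ and $\xi\colon X\to FX$ such that $\xi\circ\alpha=F\alpha\circ\xi^\sharp$.

The multiplication of the quantale plays no role, so $\mathcal V$ will be any complete lattice.

**Definition 2.** Write $u\lll r$ if every $W\subseteq\mathcal V$ with $r\le\bigvee W$ has an element $\ge u$. The lattice $\mathcal V$ is *constructively completely distributive* (ccd) if $r=\bigvee\{u\mid u\lll r\}$ for all $r$.

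For instance, $[0,1]$ and $[0,\infty]$ with the reversed order are ccd. There $u\lll r$ means that $u$ is strictly larger than $r$ as a number.

A *predicate* on $Y$ is a map $Y\to\mathcal V$, and a *relation* on $X$ is a predicate on $X^2$. Both are ordered pointwise. The *direct image* of $p$ along $h\colon Y\to Z$ is $\Sigma_hp(z)=\bigvee\{p(y)\mid h(y)=z\}$, so that
$$\Sigma_hp\le q\iff p\le q\circ h.\tag{2}$$

## 4 Lifting functors to predicates and relations

We recall the canonical liftings of [3, 8]. Write ${\uparrow}r=\{a\in\mathcal V\mid a\ge r\}$.

**Definition 3.** For a functor $G$ and a predicate $p$ on $Y$, define a predicate on $GY$ by
$$\widehat Gp(t)=\bigvee\{r\mid Gp(t)\in G[{\uparrow}r]\}.$$
When $p\mapsto\widehat Gp$ is monotone for every $Y$, we say that $G$ *has a canonical lifting*, namely $\widehat G$.

Monotonicity is part of being a lifting, since a lifting is a functor on predicates. In [3, Section 5.1] it is ensured by introducing $\widehat G$ for functors that preserve weak pullbacks.

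**Lemma 4.** *For every functor $G$:*

- *(a) $\widehat G(p\circ h)=\widehat Gp\circ Gh$;*
- *(b) if $p\ge u$ everywhere, for some $u\in\mathcal V$, then $\widehat Gp\ge u$ everywhere;*
- *(c) if $G$ preserves inverse images, then it has a canonical lifting.*

*Proof.* Item (a) is functoriality. Item (b) holds because $p$ factors through ${\uparrow}u$. For (c), let $p\le q$ and $Gp(t)\in G[{\uparrow}r]$. Then $t\in G[p^{-1}({\uparrow}r)]$. Since $q$ maps $p^{-1}({\uparrow}r)$ into ${\uparrow}r$, we get $Gq(t)\in G[{\uparrow}r]$. ∎

**Example 5.** The powerset functor preserves inverse images, and $\widehat{\mathcal P}p(A)=\bigwedge p[A]$. The ultrafilter functor $\mathcal U$ also preserves inverse images, because $\mathcal U[C]$ consists of the ultrafilters containing $C$. It does not preserve intersections: a non-principal ultrafilter on $\mathbb N$ lies in $\mathcal U[\{n,n+1,\dots\}]$ for every $n$.

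The *Wasserstein lifting* of a relation $d$ on $X$ is
$$\overline Gd=\Sigma_{\lambda^G}\widehat Gd,\qquad\text{where }\lambda^G=\langle G\pi_1,G\pi_2\rangle\colon G(X^2)\to(GX)^2.$$
On a bialgebra, the two maps considered in [3] are
$$b(d)=\overline Fd\circ(\xi\times\xi),\qquad f(d)=\Sigma_{\alpha\times\alpha}\overline Td.$$
To spell them out, call $w\in F(X^2)$ a *coupling for* $y\in X^2$ if $F\pi_i(w)=\xi(\pi_i(y))$ for $i=1,2$. Let $\beta=\langle\alpha\circ T\pi_1,\alpha\circ T\pi_2\rangle\colon T(X^2)\to X^2$. Then
$$b(d)(y)=\bigvee\{r\mid Fd(w)\in F[{\uparrow}r]\text{ for some coupling $w$ for $y$}\},\qquad f(d)=\Sigma_\beta\widehat Td.\tag{3}$$
In particular, $b(d)(y)\ge\widehat Fd(w)$ for each coupling $w$ for $y$.

## 5 Quantitative up-to context

**Theorem 6.** *Let $(X,\alpha,\xi)$ be a bialgebra for $\zeta\colon TF\Rightarrow FT$, and let $b$ and $f$ be induced by the canonical liftings of $F$ and $T$. If $\mathcal V$ is ccd and $T$ preserves inverse images, then $f\circ b\le b\circ f$.*

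Since preservation of weak pullbacks implies preservation of inverse images, this contains the theorem of [3].

*Proof.* Fix a relation $d$. By (2) and (3) we must show that $\widehat T(b(d))\le b(f(d))\circ\beta$. So take $t\in T(X^2)$ and $r,u\in\mathcal V$ with
$$T(b(d))(t)\in T[{\uparrow}r]\qquad\text{and}\qquad u\lll r.$$
As $\mathcal V$ is ccd, $\widehat T(b(d))(t)$ is the join of all $u$ arising in this way. It therefore suffices to find a coupling $w$ for $\beta(t)$ with $\widehat F(f(d))(w)\ge u$.

**The coupling.** Let $S=\{y\in X^2\mid b(d)(y)\ge r\}$, and let $m\colon S\to X^2$ and $j\colon{\uparrow}u\to\mathcal V$ be the inclusions. Since $T$ preserves inverse images, $t=Tm(s)$ for some $s\in TS$.

By (3) and $u\lll r$, each $y\in S$ has a coupling $c(y)$ with $Fd(c(y))\in F[{\uparrow}u]$. We can thus choose maps $c\colon S\to F(X^2)$ and $v\colon S\to F({\uparrow}u)$ with
$$F\pi_i\circ c=\xi\circ\pi_i\circ m,\qquad Fd\circ c=Fj\circ v.\tag{4}$$
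Applying $(-)^\sharp$ and using (1), we obtain
$$FT\pi_i\circ c^\sharp=\xi^\sharp\circ T\pi_i\circ Tm,\qquad FTd\circ c^\sharp=FTj\circ v^\sharp.\tag{5}$$
We put $w=F\beta(c^\sharp(s))$.

**Its marginals.** By the definition of $\beta$, the first equation of (5) and the bialgebra law,
$$F\pi_i(w)=F\alpha(FT\pi_i(c^\sharp(s)))=F\alpha(\xi^\sharp(T\pi_i(t)))=\xi(\alpha(T\pi_i(t))).$$
Hence $w$ is a coupling for $\beta(t)$.

**Its value.** We have
$$\widehat F(f(d))(w)\;=\;\widehat F(f(d)\circ\beta)(c^\sharp(s))\;\ge\;\widehat F(\widehat Td)(c^\sharp(s))\;=\;\widehat F(\widehat Tj)(v^\sharp(s))\;\ge\;u.$$
The first step is Lemma 4(a). The second uses $f(d)\circ\beta\ge\widehat Td$ and the monotonicity of $\widehat F$. The third is the second equation of (5), because Lemma 4(a) gives $\widehat F(\widehat Tp)=\widehat F(\widehat T\mathrm{id}_{\mathcal V})\circ FTp$ for every predicate $p$. The last is Lemma 4(b), applied twice starting from $j\ge u$. ∎

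Non-expansiveness of contexts follows as in [3].

**Corollary 7.** *In Theorem 6, let $T$ be the term functor of a signature, and let $X=TZ$ with $\alpha$ given by substitution. Then $\nu b(x_1,x_2)\le\nu b(C(x_1),C(x_2))$ for all $x_1,x_2\in X$ and every unary context $C$.*

*Proof.* Compatibility makes $f(\nu b)$ a post-fixpoint of $b$. Hence $f(\nu b)\le\nu b$, that is, $\widehat T(\nu b)\le\nu b\circ\beta$.

Let $\delta\colon X\to X^2$ be the diagonal map, and let $e$ be $\top$ on the diagonal and $\bot$ elsewhere. The couplings $F\delta(\xi(x))$ and Lemma 4(a, b) show that $e\le b(e)$. Hence $\nu b$ is $\top$ on the diagonal.

Obtain $t\in T(X^2)$ from $C$ by replacing the hole with $(x_1,x_2)$ and each variable $z$ with $(z,z)$. Then $\beta(t)=(C(x_1),C(x_2))$. Moreover, $\widehat T(\nu b)(t)$ is the meet of $\nu b$ over the variables of $t$, which is at least $\nu b(x_1,x_2)$. ∎

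The assumption on $\mathcal V$ cannot be weakened, even for functors that preserve both weak pullbacks and intersections. The following converse is proved in Appendix B.1.

**Proposition 8.** *Suppose that $f\circ b\le b\circ f$ holds on all bialgebras with $F=\mathcal P$ and $T=(-)^I$, for all sets $I$. Then $\mathcal V$ is ccd.*

Appendix B.2 shows that the inequality can also fail if one uses the formulas (3) when $\widehat F$ is not a lifting.

## 6 Example: discounted distance between regular languages

The running example of [3] uses a discount factor $0<\kappa<1$, and hence a non-canonical lifting. It nevertheless follows from Theorem 6.

Take $\mathcal V=[0,1]$ with the reversed order. The determinization of an automaton with states $Q$ and alphabet $A$ is a bialgebra on $X=\mathcal PQ$. Here $F=2\times(-)^A$, $T=\mathcal P$, the algebra $\alpha$ is union, and
$$\zeta(M)=\Big(\bigvee_{(o,g)\in M}o,\ \ a\mapsto\{g(a)\mid(o,g)\in M\}\Big).$$
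Both functors preserve inverse images. The value $b(d)(U_1,U_2)$ is $1$ if exactly one of $U_1,U_2$ is accepting. Otherwise it is the supremum of $d$ over the pairs of $a$-successors. The map used in [3] to define the shortest-distinguishing-word distance is therefore $b_\kappa(d)=b(\kappa\cdot d)$.

The value $f(d)(U_1,U_2)$ is the infimum of $\sup d[R]$ over all $R\subseteq X^2$ with $\bigcup\pi_i[R]=U_i$. Such an $R$ always exists, so $f(\kappa\cdot d)=\kappa\cdot f(d)$. In the order of $\mathcal V$ we conclude
$$f(b_\kappa(d))=f(b(\kappa\cdot d))\le b(f(\kappa\cdot d))=b_\kappa(f(d)).$$

## 7 Related and future work

The closest work is [3], with its journal version [4]. The compatibility theorem, its corollary and the automata example are due to its authors. Two of our ingredients also occur in their proof of the exchange law: pulling back to a level set, and making choices by means of $\lll$. Our contribution is to choose couplings and thresholds together and to apply the distributive law to that choice. Appendix A explains what this removes.

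Passing a family of couplings through a distributive law is the classical way to show that contexts preserve coalgebraic bisimulations. See Turi and Plotkin [12] and, for up-to techniques, Bartels [2] and Rot et al. [11]. Our computation of the marginals is that argument. Its fibrational form is due to Bonchi, Petrişan, Pous and Rot [5].

The formula for $\widehat G$ is Hofmann's [8], and Wasserstein liftings of general functors are studied in [1]. Clementino and Hofmann [6] extend monads from ordinary to $\mathcal V$-valued relations one level set at a time, which is an earlier use of thresholds together with complete distributivity. Our proof needs neither a level-set description of $\overline F$ nor the two-valued theorem as an input.

More recently, D'Angelo et al. [7] obtained up-to techniques for Kantorovich liftings, again by comparing composite liftings and lifting the distributive law. Urbat [13] proved a fibrational congruence theorem for higher-order languages. These results concern other liftings or other settings.

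The modular approach of [3] retains its use for non-canonical liftings. For liftings based on expectation, a bound on an average does not restrict the support to a level set. It would be interesting to know for which distributive laws a choice of couplings with varying thresholds gives an equally direct proof.

## A A detailed comparison with [3]

We refer to the full version of [3], whose proof has four stages.

1. **Lifting $\zeta$ to predicates.** This requires recovering $Fp(w)\in F[{\uparrow}r]$ from $\widehat Fp(w)\ge r$, which is where intersections are used. Our choice (4) supplies the membership directly, at the level $u$.

2. **The exchange law $\widehat T\circ\Sigma_h\le\Sigma_{Th}\circ\widehat T$.** The map $h$ is factored into a surjection and an injection. The surjection is handled by a join over all its sections, using a notion of constructively convergent join and a preservation lemma for it. The injection needs a case distinction and a lemma about $\bot$. We choose couplings only on $S$, where they exist, so neither the law nor the factorization is needed.

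3. **Transfer to relations.** Three lemmas provide the transformations $\overline T\,\overline F\Rightarrow\overline{TF}\Rightarrow\overline{FT}\Rightarrow\overline F\,\overline T$. We never form the Wasserstein lifting of a composite functor.

4. **Compatibility.** This is deduced from [5, Theorem 2]. We use the bialgebra law once, in computing the marginals of $w$.

The lifted distributive law produced by the third stage is also available from our proof. Run it for $t\in T((FX)^2)$ with $\overline Fd$ in place of $b(d)$. The first equation of (4) becomes $F\pi_i\circ c=\pi_i\circ m$, so $w=F\lambda^T(c^\sharp(s))$ has marginals $\zeta_X(T\pi_i(t))$. Since $\overline Td\circ\lambda^T\ge\widehat Td$, the same estimate gives $\widehat F(\overline Td)(w)\ge u$. Thus
$$\overline T\,\overline Fd\le\overline F\,\overline Td\circ(\zeta_X\times\zeta_X).\tag{6}$$

For completeness, we also condense the argument of [3] for arbitrary liftings, that is, assignments for which $p\le q\circ h$ implies $\widehat Gp\le\widehat Gq\circ Gh$. There the outcomes of the first two stages are hypotheses:
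$$\widehat T\widehat Fp\le\widehat F\widehat Tp\circ\zeta\ \text{ for all }p,\qquad \widehat T\circ\Sigma_{\lambda^F}\le\Sigma_{T\lambda^F}\circ\widehat T.$$
Let $e$ be the right-hand side of (6). The first hypothesis, the lifting property, (2) and naturality give, in turn,
$$\widehat T\widehat Fd\;\le\;\widehat F\widehat Td\circ\zeta\;\le\;\widehat F(\overline Td)\circ F\lambda^T\circ\zeta\;\le\;\overline F\,\overline Td\circ\lambda^F\circ F\lambda^T\circ\zeta\;=\;e\circ\lambda^T\circ T\lambda^F.$$
By (2) and the second hypothesis, $\widehat T(\overline Fd)\le e\circ\lambda^T$. A further use of (2) yields (6).

## B Proofs and additional material

### B.1 Proof of Proposition 8

We use an infinitary version of the product in Section 2, indexed as in Raney's characterization of complete distributivity [10].

Fix $r\in\mathcal V$. Since $u\lll r$ implies $u\le r$, we only need $r\le\bigvee\{u\mid u\lll r\}$, and we may assume $r\ne\bot$. Let
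$$I=\{W\subseteq\mathcal V\mid r\le\textstyle\bigvee W\},$$
whose members are non-empty. Cartesian product is a natural transformation $\zeta\colon(\mathcal P-)^I\Rightarrow\mathcal P(-^I)$.

Let $X$ be the set of well-founded $I$-branching trees with leaves labelled in the disjoint union
$$\mathcal V+\{*\}+\{x_W,y_W\mid W\in I\},$$
and let $\alpha\colon X^I\to X$ be the injective tree constructor. Put $\xi(x_W)=W\cup\{*\}$ and $\xi(y_W)=W$, and let $\xi$ be empty on the other leaves. Extend $\xi$ by the recursion
$$\xi(\alpha(z))=\alpha\Big[\prod_{W\in I}\xi(z_W)\Big],$$
which is the bialgebra law. By injectivity of $\alpha$, every relation $e$ satisfies
$$f(e)(\alpha(z),\alpha(z'))=\bigwedge_{W\in I}e(z_W,z'_W).\tag{7}$$

Define $d(*,a)=a$ for $a\in\mathcal V$, and $d=\top$ elsewhere. For $a\in W$, the set $\{(*,a)\}\cup\{(a',a')\mid a'\in W\}$ is a coupling for $(x_W,y_W)$ on which $d$ has meet $a$. Hence $b(d)(x_W,y_W)\ge\bigvee W\ge r$. With $x=\alpha((x_W)_W)$ and $y=\alpha((y_W)_W)$, equation (7) gives $r\le f(b(d))(x,y)$.

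Every coupling for $(x,y)$ contains a pair $(\alpha((*)_W),\alpha(g))$ with $g\in\prod_{W\in I}W$. By (7), the value of $f(d)$ on this pair is $\bigwedge_Wg_W$. This meet lies below an element of each $W\in I$, so it is $\lll r$. Therefore
$$r\le f(b(d))(x,y)\le b(f(d))(x,y)\le\bigvee\{u\mid u\lll r\}.\qquad∎$$

### B.2 The canonical lifting has to exist

Like the theorem of [3], Theorem 6 is a statement about liftings, so $\widehat F$ is monotone. The following example shows that preservation of intersections cannot replace this.

**Example 9.** Let $\mathcal V=\{\bot,\top\}$ and
$$FY=\{(y,y')\in Y^2\mid y\ne y'\}+\{*\}.$$
The map $Fh$ fixes $*$ and acts componentwise on pairs, returning $*$ when the two images coincide. This functor preserves intersections. We have $\widehat Fp(y,y')=\top$ exactly when $p(y)=p(y')$, so $\widehat F$ is not monotone.

Let $T$ and $\zeta$ be identities and $X=\{0,1,2\}$. A bialgebra is given by
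$$\xi(0)=(0,1),\quad\xi(1)=\xi(2)=*,\qquad\alpha(0)=0,\quad\alpha(1)=\alpha(2)=1.$$
Identify relations with subsets, and take $d=\{(2,2)\}$, so that $f(d)=\{(1,1)\}$. The only coupling for $(0,0)$ is $((0,0),(1,1))$. The relation $d$ takes the same value on its two entries, whereas $f(d)$ does not. Hence the formulas (3) give $f(b(d))(0,0)=\top$ and $b(f(d))(0,0)=\bot$.
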